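# The $K\to\pi\pi$ penguin couplings from the pion two-point function

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the chiral-limit coupling of the gluon penguin, which normalizes the analytic calculations of $\varepsilon'/\varepsilon$, is the derivative of $F_\pi^2$ with respect to a smoothing of the gauge field seen by the valence quarks. The relation holds to all orders in $1/N_c$. It involves no hadronic cut-off, four-point function, eye graph or power subtraction, and it determines all four octet couplings. I also derive an exact lower bound on the non-factorizable part of $\langle Q_6\rangle_0$.

---

The measured value of the direct CP-violating ratio is $\varepsilon'/\varepsilon=(16.6\pm2.3)\times10^{-4}$. The leading predictions, reviewed in [1], are

$$
\begin{aligned}
\varepsilon'/\varepsilon&=(21.7\pm8.4)\times10^{-4} &&\text{lattice QCD [2]},\\
\varepsilon'/\varepsilon&=(14\pm5)\times10^{-4} &&\text{chiral theory [3]}.
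\end{aligned}
$$

Isospin corrections move the first to $(17.4\pm6.1)\times10^{-4}$ or $(13.9\pm5.2)\times10^{-4}$, depending on the treatment of the $\eta'$ [4].

An analytic calculation has two ingredients. An $(8_L,1_R)$ operator with flavor matrix $\lambda$ is represented in the chiral limit by a coupling $g_i$, and its physical matrix element carries a long-distance factor $R_0$:

$$
Q_i\to g_iF^4\,{\rm tr}(\lambda\,\partial_\mu\Sigma^\dagger\partial^\mu\Sigma),\qquad
\langle Q_i\rangle_0=\sqrt2F_\pi(M_K^2-M_\pi^2)\,g_i\,R_0 .\tag{1}
$$

Here $\Sigma$ is the Goldstone field and $F$ is the chiral limit of $F_\pi=92.2$ MeV. Paschos [5] obtained $R_0=1.40$–$1.55$ for $Q_6$ from the $\pi\pi$ phaseshifts, and other dispersive treatments give similar central values [6]. He took $g_6$ from factorization, and pointed to the cut-off dependence of the non-factorizable terms as the open issue. Such $1/N_c$ terms still dominate the error of [3].

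For the electroweak penguins the problem has an exact answer, since their couplings follow from the $V-A$ two-point function [7]. For the QCD penguins the known representations are harder. In the continuum they involve four-point functions, which have to be modelled [8]. The resulting estimates are two to three times the factorized value, whereas [9] finds a suppression. On the lattice one uses $K\to\pi$ and $K\to0$ amplitudes, with eye graphs and a quadratically divergent subtraction [10]. The unquenched calculation [11] quotes a 100% systematic error, from the chiral extrapolation. One can also infer the couplings from lattice $K\to\pi\pi$ results, but only by assuming $R_0$ [12].

I give a two-point representation for the QCD penguins. Smooth the gauge field in the valence propagators by a gradient flow of duration $t$, and define

$$
S=-\lim_{m\to0}\ \frac{\partial\ln F_\pi^2}{\partial t}\Big|_{t=0,\ M_\pi\ {\rm fixed}} .\tag{2}
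$$

The main result is that, at lattice spacing $a$,

$$
\boxed{\,S=-F^2\sum_{i=3}^6c_i\,g_i(\mu)+O(a^2),\qquad
c_i\big|_{\mu=1/a}=4\pi\alpha_s\,[P_i+O(\alpha_s)]\,}\tag{3}
$$

with $P=(-\tfrac13,1,-\tfrac13,1)$. The $c_i$ are ordinary short-distance renormalization constants. The derivation assumes the chiral Lagrangian description of the Goldstone bosons and Symanzik's power counting.

The advance is this exact formula for the dominant unknown of [3,5]. I have not evaluated $S$, so **I do not improve the numerical error on $\varepsilon'/\varepsilon$** quoted above.

The tools are known. The gluon field equation has been applied to the penguin since [13]. The flow, and integration by parts along it, are due to Lüscher [14]. Flow-time shifts and link smearing have been studied as $O(a^2)$ effects [15], and the flow has been used to renormalize four-quark operators [16]. I have not found relation (3) in the literature.

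I organize the argument as four benchmarks.

<u>**Benchmark 1.**</u> *The non-factorizable part of $\langle Q_6\rangle_0$ is larger than its large-$N_c$ value.*

This makes exact the conclusion of [5] that large-distance terms are indispensable. At one loop the separate pieces were computed in [17].

Take the isospin limit, and write $Q_6=-8\sum_q(\bar s_Lq_R)(\bar q_Rd_L)$. Define the factorizable amplitude for $K^0\to\pi^+\pi^-$ by distributing the three mesons over the two densities in all ways, with the exact QCD matrix element for each density. There are three types of term.

* The term $\langle\pi\pi|\bar s\gamma_5d|K\rangle\langle0|\bar qq|0\rangle$ vanishes. Its first factor is the divergence of a current at zero momentum transfer.
* The terms $\langle\pi\pi|\bar qq|0\rangle\langle0|\bar s\gamma_5d|K\rangle$ contain pion scalar form factors at $s=M_K^2<16M_\pi^2$. By Watson's theorem they add up to $Xe^{i\delta_0}$ with $X$ real.
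* The term $\langle\pi^-|\bar su|K^0\rangle\langle\pi^+|\bar u\gamma_5d|0\rangle$ gives a real number $Y$, because the $K\pi$ scalar form factor $f_0$ is evaluated below threshold.

The Ward identities for the two densities give

$$
|Y|=2\sqrt2\,F_\pi\,f_0(M_\pi^2)\,\frac{M_\pi^2}{2\hat m}\,\frac{M_K^2-M_\pi^2}{m_s-\hat m}.
$$

The complete amplitude also has the phase $\delta_0$. The remainder $N=\langle Q_6\rangle_0e^{i\delta_0}-Xe^{i\delta_0}-Y$ therefore satisfies ${\rm Im}(e^{-i\delta_0}N)=Y\sin\delta_0$, so that

$$
|N|\ \ge\ |Y|\sin\delta_0 .\tag{4}
$$

This holds to all chiral orders and in every renormalization scheme.

The large-$N_c$ value, $B_6=1$, has modulus $4\sqrt2(F_K-F_\pi)M_K^4/(m_s+\hat m)^2$. I use $F_K/F_\pi=1.194$, $f_0(M_\pi^2)=0.98$, $m_s/\hat m=27.3$, $M_\pi=135$ MeV, $M_K=494.6$ MeV and $\delta_0=(39.2\pm1.5)^\circ$ [18]. In units of the large-$N_c$ value, $|Y|=2.65$ and the right side of (4) is $1.7\pm0.1$. The complete matrix element is only $B_6=1.1$–$1.5$ [4]. It is thus desirable to have a formula which never separates the two pieces.

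<u>**Benchmark 2.**</u> *One operator carries the QCD penguin.*

With Hermitian color generators $t^b$, the gluon penguin is

$$
Q_P=8\,(\bar s_L\gamma^\mu t^bd_L)\sum_q\bar q\gamma_\mu t^bq=\sum_{i=3}^6P_iQ_i,\qquad g_P=\sum_{i=3}^6P_ig_i .\tag{5}
$$

Above the charm threshold, the part of the Hamiltonian proportional to $\tau=-V_{td}V_{ts}^*/V_{ud}V_{us}^*$ is $C_1Q_1^c+C_2Q_2^c+W$, where $W$ is the sum of the QCD penguin terms. At leading order $Q_1^c$ does not mix into the penguins, while $Q_2^c$ mixes into $\tfrac23Q_P$ [19]. Since the total is scale independent,

$$
\frac{dW}{d\ln\mu}=\frac{\alpha_s}{6\pi}\,C_2\,Q_P .
$$

In the leading-logarithm approximation $W(M_W)=0$, and the charm operators drop out at $m_c$. Hence

$$
W(m_c)=-\frac1{12\pi}\int_{m_c^2}^{M_W^2}\frac{d\mu^2}{\mu^2}\,C_2(\mu)\,\alpha_s(\mu)\,Q_P(\mu).\tag{6}
$$

The dominance of $Q_P$ persists at next-to-leading order. Table 1 gives the weights $w_i$ in $\varepsilon'/\varepsilon$ and the lattice matrix elements at $\mu=4$ GeV, read from eqs. (25) and (26) of [4].

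| | $w_i$ (GeV$^{-3}$) | $\langle Q_i\rangle_0$ (GeV$^3$) | $w_i-w_6P_i$ |
|---|---|---|---|
| $Q_3$ | 8.12 | −0.070 | 0.21 |
| $Q_4$ | −23.26 | 0.151 | 0.46 |
| $Q_5$ | 5.47 | −0.285 | −2.44 |
| $Q_6$ | −23.72 | −1.068 | 0 |

*Table 1: The QCD penguin contribution at 4 GeV.*

The sum $\sum w_i\langle Q_i\rangle_0=19.69$ consists of $w_6\langle Q_P\rangle_0=18.94$ and a remainder of $0.75$. So $Q_P$ supplies 96% of it.

<u>**Benchmark 3.**</u> *Smoothing the valence gauge field inserts the gluon penguin, with all its contractions.*

Consider lattice QCD with gauge action $S_g$ and three quarks of mass $m$, in lattice units. The Dirac operator $D(U)$ obeys the Ginsparg–Wilson relation and may contain any fixed smearing. The quark action is $S_f=\sum\bar\psi D_m\psi$, with $D_m=D+m(1-D/2)$.

Let $\partial_\ell^b$ be the derivative along $U_\ell\to e^{sT^b}U_\ell$ on the link $\ell$, with anti-Hermitian generators normalized to ${\rm tr}\,T^bT^c=-\tfrac12\delta^{bc}$. The flow is [14]

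$$
\frac{dV_\ell}{dt}=-g_0^2\,(\partial_\ell^bS_g)(V)\,T^b\,V_\ell,\qquad V\big|_{t=0}=U .\tag{7}
$$

Replace $U$ by $V$ in the two propagators of the $\pi^+$ correlator, keeping the ensemble fixed. To first order in $t$, this is the same as assigning the flow times $(t,t,-2t)$ to $(u,d,s)$ in the full action. Indeed, the variation of the quark determinant is proportional to the trace of $\lambda={\rm diag}(1,1,-2)$, which is zero. The deformation is therefore an operator insertion in ordinary three-flavor QCD:

$$
\delta S_f=-t\,g_0^2\sum_{\ell,b}(\partial^b_\ell S_g)\,j^b_\ell[\lambda],\qquad
j_\ell^b[\lambda]=\bar\psi\lambda(\partial_\ell^bD_m)\psi .\tag{8}
$$

For any product $Z$ of quark fields, invariance of the Haar measure gives

$$
0=\int\partial_\ell^b\big(j_\ell^b[\lambda]\,Z\,e^{-S_g-S_f}\big)
\ \propto\ \Big\langle\big(\partial_\ell^bj_\ell^b[\lambda]-j_\ell^b[\lambda]\,\partial_\ell^bS_g-j_\ell^b[\lambda]\,j_\ell^b[1]\big)Z\Big\rangle .
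$$

Inside correlation functions, (8) is thus exactly equal to

$$
\delta S_f=t\,g_0^2\sum_{\ell,b}\big(j_\ell^b[\lambda]\,j_\ell^b[1]-\partial_\ell^bj_\ell^b[\lambda]\big).\tag{9}
$$

If the sources depend on the links, there are additional contact terms, which do not affect on-shell quantities.

The first term of (9) is a four-quark operator whose singlet current runs over all flavors. It contains the figure-eight, eye and sea-loop contractions. The average over gauge fields generates all of them, although only two propagators are computed.

In the classical continuum limit $j_\ell^b[\lambda]\to\pm i\,\bar q\lambda\gamma_\mu t^bq$. Continuing to Minkowski space and using (5), the change of the Lagrangian is

$$
\delta{\cal L}=t\,g_0^2\,(\bar q\lambda\gamma^\mu t^bq)(\bar q\gamma_\mu t^bq)+\dots
=\frac{t\,g_0^2}{8}\big(Q_P[\lambda]+\text{parity partner}\big)+\dots\tag{10}
$$

The dots denote the bilinear term of (9). The sign and normalization can be checked at tree level. The flow multiplies the gluon field at a valence vertex by $e^{-tk^2}$, so the exchange $g^2/k^2$ acquires the contact term $-g^2t$, in agreement with (10).

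The deformation has definite chiral properties at finite lattice spacing. With $\hat\gamma_5=\gamma_5(1-D)$, the identity $\gamma_5D+D\hat\gamma_5=0$ holds for every gauge field [20]. Its variation is

$$
\gamma_5\,\delta D+\delta D\,\hat\gamma_5=-D\,\delta\hat\gamma_5 .
$$

At $m=0$ the chirality-violating part of $\bar\psi\lambda\,\delta D\,\psi$ is therefore proportional to $\bar\psi D$, and vanishes by the field equation. Consequently

$$
\delta{\cal L}=\frac t8\big(O_L[\lambda]+O_R[\lambda]\big),\tag{11}
$$

where $O_L$ is an $(8_L,1_R)$ operator and $O_R$ is its parity partner. The $\bar sd$ component of $O_L$ is a lattice version of $g_0^2Q_P$.

<u>**Benchmark 4.**</u> *The coupling of this operator is the slope of $F^2$.*

For massless quarks an $(8_L,1_R)$ operator has a single two-derivative representative, the one in (1) [10]. Call its coefficient $g_O$ for the operator $O_L$. All members of the multiplet share this coefficient, in particular the $\Delta S=1$ member.

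The deformed theory keeps an exact $SU(2)_L\times SU(2)_R$ symmetry, and $\lambda$ is the unit matrix on the $u,d$ block. For pion fields the two-derivative Lagrangian is then

$$
\Big(\frac{F^2}{4}+2\cdot\frac t8\,g_OF^4\Big)\,{\rm tr}(\partial_\mu\Sigma^\dagger\partial^\mu\Sigma).
$$

Loops and higher operators bring further powers of momentum or mass, and do not change this coefficient in the chiral limit. By the Ward identities, the coefficient is one quarter of the squared decay constant. This is the constant obtained from the pseudoscalar correlator as the limit of $2m\langle0|\bar d\gamma_5u|\pi^+\rangle/(\sqrt2M_\pi^2)$ in modulus. Thus $F^2(t)=F^2+t\,g_OF^4$ to first order, and

$$
S=-F^2g_O\tag{12}
$$

exactly, at any lattice spacing.

It remains to express $g_O$ through renormalized couplings. Up to $O(a^2)$, the operator $O_L$ is a combination of the hypercubic-invariant $(8_L,1_R)$ operators of dimension at most six. These are of four kinds [19,21].

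1. Bilinears that vanish by the Dirac equation, including $\bar q_L\lambda\gamma_\mu D_\mu q_L/a^2$. They are field redefinitions and leave $F$ unchanged.
2. The operator $\bar q_L\lambda\gamma_\mu D_\nu G_{\nu\mu}q_L$, with the coupling absorbed in $G$. By the gluon field equation it is proportional to $g^2Q_P$.
3. The operator $\sum_\mu\bar q_L\lambda\gamma_\mu D_\mu^3q_L$. Its scalar part reduces to the first two kinds. The rest is a traceless tensor of rank four, whose chiral representative needs four derivatives. It does not contribute to $g_O$.
4. The four-quark operators $Q_3,\dots,Q_6$.

Hence $g_O=\sum c_ig_i(\mu)+O(a^2)$. The first term of (9) gives $c_i=g_0^2P_i$ at tree level. The second term is a bilinear with a coefficient of order $g_0^2$. It can reach $g_O$ only through the second kind, at the cost of another factor $g^2$. Loop corrections are also of order $g^4$. Together with (12), this proves (3).

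At nonzero mass there is a quadratically divergent mixing with $m\bar q\lambda q$, which is the term that has to be subtracted in $K\to\pi$ amplitudes. Here it only renormalizes the valence mass. It disappears identically when $M_\pi$ is held fixed, as in (2).

I now draw two consequences of the benchmarks.

The first is that *the function $S(a)$ determines all four octet couplings.* For three flavors the leading anomalous dimension matrix of $Q_3,\dots,Q_6$ is [19]

$$
\gamma=\gamma_0+\tfrac23\,u\,P,\qquad
\gamma_0=\begin{pmatrix}-2&6\\6&-2\end{pmatrix}\oplus\begin{pmatrix}2&-6\\0&-16\end{pmatrix},\qquad u=(2,3,0,3)^T .
$$

The row vector $P$ decomposes into left eigenvectors of $\gamma_0$, with eigenvalues $4,-8,2,-16$ respectively:

$$
P=\tfrac13(1,1,0,0)+\tfrac23(-1,1,0,0)-\tfrac13(0,0,1,-\tfrac13)+\tfrac89(0,0,0,1).
$$

The vector $v=(x-\gamma_0)^{-1}u$ is an eigenvector of $\gamma$ with eigenvalue $x$ whenever $\tfrac23Pv=1$, that is, when

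$$
\frac{10/9}{x-4}+\frac{4/9}{x+8}+\frac{2/9}{x-2}+\frac{16/9}{x+16}=1 .\tag{13}
$$

All residues are positive, so (13) has four distinct real roots $x_k$. They exhaust the spectrum, and every eigenvector has $Pv_k=\tfrac32\neq0$.

The general solution of the renormalization group equation is $g=\sum_kK_k\,\alpha_s^{x_k/18}\,[v_k+O(\alpha_s)]$. Inserting it in (3) gives

$$
S(a)=-6\pi F^2\sum_{k=1}^4K_k\,[\alpha_s(1/a)]^{1+x_k/18}\,[1+O(\alpha_s)].\tag{14}
$$

If any $K_k$ is nonzero, the one with the smallest $x_k$ dominates as $a\to0$ and cannot be cancelled. No nonzero vector $g$ is therefore annihilated by all the rows $c(a,\mu)$, and these rows span four dimensions. Four suitable lattice spacings turn (3) into an invertible linear system, up to its $O(a^2)$ errors.

The octet parts of $Q_2-Q_1$ and $Q_2+Q_1$ are $Q_4-Q_3$ and $(Q_3+Q_4)/5$. So the coupling responsible for the $\Delta I=1/2$ rule is included. The inversion is ill-conditioned in practice, because $c$ rotates only logarithmically. By Benchmark 2 it is hardly needed for $\varepsilon'/\varepsilon$.

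The smallest root of (13) is $x=-14.44$, so asymptotically $S\propto\alpha_s^{0.20}$. This slow variation is the counterpart of the near constancy of $C_6/m_s^2$ stressed in [5].

The second consequence is a *formula for the CP-violating coupling.* Let $S(\mu)$ be the slope at $a=1/\mu$, with the flavors active at that scale in the sea. Additional flavors enter (9) only through $j[1]$, so the derivation is unchanged. Combining (3) and (6), the QCD penguin part of the octet coupling is, to leading logarithms,

$$
{\rm Im}\,g_8=\frac{{\rm Im}\,\tau}{48\pi^2F^2}\int_{m_c^2}^{M_W^2}\frac{d\mu^2}{\mu^2}\,C_2(\mu)\,S(\mu).\tag{15}
$$

The strong coupling and the quark masses have dropped out of the hadronic factor. The normalization used in [3,5] corresponds to the large-$N_c$ approximation $S=4\pi\alpha_s(16L_5B_0^2-F^2)$, with $B_0=-\langle\bar qq\rangle/F^2$. Equations (3) and (15) contain all the corrections to it.

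To see the size of the effect, I combine (1), (3) and Table 1. I keep the leading term of $c_i$, with $\alpha_s(4\ {\rm GeV})=0.22$. From [4] I take ${\rm Im}(V_{td}V_{ts}^*)=1.45\times10^{-4}$, the isospin factor $1.017\,(1-0.17)$, and the electroweak term $-4.64$ in the units of Table 1. The result is

$$
\varepsilon'/\varepsilon\approx\Big[\,37\,R_0\,\frac{F_\pi^2}{F^2}\,\frac{S}{{\rm GeV}^2}-5.8\,\Big]\times10^{-4}.\tag{16}
$$

For $R_0=1.40$–$1.55$ and $F\approx F_\pi$, the measured ratio requires $S\approx0.4\ {\rm GeV}^2$. This is an estimate, since it omits the $O(\alpha_s)$ term of $c_i$ and the uncertainty in $F$. It means that a flow time of $0.1\ {\rm GeV}^{-2}$, or a smoothing radius $\sqrt{8t}=0.18$ fm, should lower the decay constant by about 2%. A suppression as in [9] and an enhancement as in [8] would give clearly different slopes.

The flow-time dependence of $F_\pi$ has been tabulated, for another purpose, in [22]. Those data have different valence and sea actions and a pion mass of 310 MeV. They lie outside the hypotheses of (3), and I have not used them.

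A numerical prediction needs three further steps: a chiral extrapolation of the slope, the constants $c_i$ beyond tree level, and the $O(p^4)$ terms in $R_0$. The first involves only pion two-point functions, and the second is a standard renormalization problem. The third is not addressed by this work.
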